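\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vphi}{\varphi}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercthm}{Theorem}
\newenvironment{cthm}[1]{\renewcommand\theinnercthm{#1}\innercthm}{\endinnercthm}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{On factoriality and fullness under finite free Fisher information: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,\vphi)$ be generated by a finite self-adjoint set of at least two eigenoperators of the modular group, with finite free Fisher information. Nelson proved that $(M^\vphi)'\cap M=\C$, that $M^\vphi$ is a $\II_1$ factor without property $\Gamma$, that the eigenvalues determine the type of $M$, and that $M$ is full when it has type $\III_\lambda$, $0<\lambda<1$. We derive all of this from one elementary Hilbert space estimate, which concerns the spectral projections of $y^*y$ and $yy^*$ for a single generator $y$. The same argument covers the tracial case and shows that $M$ is also full when it has type $\III_1$.
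\end{abstract}

\maketitle

\section*{Introduction}

Which properties of a free group factor survive when freeness of the generators is weakened to a regularity condition? Murray and von Neumann ruled out property $\Gamma$ for $L(\mathbb F_2)$ by sorting reduced words according to their last letter \cite{MvN43}. Arguments of this kind apply to general free products, tracial or not (\emph{cf.} \cite{Ued11,GGKLN26}), but they depend on the orthogonality of reduced words. Dabrowski \cite{Dab10} dispensed with freeness in the tracial case. He showed that two or more self-adjoint operators with finite free Fisher information, in the sense of Voiculescu \cite{Voi98}, generate a factor without property $\Gamma$.

Free Fisher information for non-tracial states was introduced by Shlyakhtenko \cite{Shl03}, and Nelson \cite{Nel17} extended Dabrowski's theorem to generators that are scaled by the modular group. His two theorems are the input for the solution of the factoriality problem for $q$-Araki--Woods algebras by Kumar, Skalski, and Wasilewski \cite{KSW23}, and for its twisted version by Yang \cite{Yan23}. The purpose of this paper is to give them a short proof. The first reads as follows.

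\begin{cthm}{A}
Let $\vphi$ be a faithful normal state on a von Neumann algebra $M$, and let $G=G^*$ be a finite generating set of at least two eigenoperators of $\sigma^\vphi$ whose free Fisher information is finite. Then $(M^\vphi)'\cap M=\C$ and $M^\vphi$ is a $\II_1$ factor. Writing $H$ for the closed subgroup of $\R_+^\times$ generated by the eigenvalues of $G$, the factor $M$ has type $\II_1$ if $H=\{1\}$, type $\III_\lambda$ if $H=\lambda^\Z$ with $0<\lambda<1$, and type $\III_1$ if $H=\R_+^\times$.
\end{cthm}

The second concerns central sequences. We obtain it with no restriction on the type of $M$.

\begin{cthm}{B}
Under the hypotheses of Theorem A, the factor $M^\vphi$ does not have property $\Gamma$, and $M$ is full.
\end{cthm}

Fullness in type $\III_1$ is not covered by \cite{Nel17}. For $q$-Araki--Woods factors with finitely many generators it was deduced in \cite{KSW23} from the Akemann--Ostrand property. We have not found it in the literature in the present generality.

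The proof in \cite{Nel17} studies closures of derivations through Dirichlet forms, obtains diffuse elements from an $L^2$-homology estimate, and differentiates the polar decomposition of a generator. It then combines an identity from \cite{CDS14} with non-amenability sets and Peterson's $L^2$-rigidity theorem \cite{Pet09}, and it refers to \cite{Dab10} for the tracial case. More direct commutator estimates are available under the stronger hypothesis of Lipschitz conjugate variables; see Amrutam, Jekel, and Wasilewski \cite{AJW26} for traces, and Kumar, Lu, and Wang \cite{KLW26} for the centralizer of a state. We use none of these results, and we never take the closure of an unbounded operator. Besides the KMS condition, the spectral theorem, and Kaplansky's density theorem, we need only two classical theorems of Connes. They serve at the very end, as in \cite{Nel17}, to identify the type and to recognize fullness.

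Our method is to imitate Murray and von Neumann. Take a generator $y$ with eigenvalue $\gamma\leq 1$. We write $p-\vphi(p)=T_1p+T_2p$ for polynomials $p$, where $T_1$ and $T_2$ stand in for the projections onto the words that end, or do not end, with $y^*$. These operators need not be bounded or positive. Nevertheless, if $p$ almost commutes with a suitable partition of unity, then $|\ip{T_ip}{p}|/\|p\|_\vphi^2$ is at most the largest mass in the partition, up to small errors. For $T_1$ we use spectral projections of $y^*y$, which has no atoms. For $T_2$ we use those of $yy^*$, whose only possible atom has mass $1-\gamma$. Since $0+(1-\gamma)<1$, such a $p$ is nearly scalar.

Several ingredients have precedents. The $T_i$ come from a non-tracial form of Voiculescu's liberation derivation \cite{Voi99}. Up to sign and a support projection, it is the derivation $\tilde\delta_v$ of \cite[Section 6.1]{Nel17}, where it is traced to Shlyakhtenko. Dabrowski and Ioana \cite{DI16} used liberation to exclude property $\Gamma$ for traces when one of the subalgebras is a non-amenable factor. For the trivial partition, our main estimate (Proposition \ref{key}) is the analogue of \cite[Lemma 12]{Dab10}, and proving such bounds by passing to powers of $x^*x$ is a known device (\emph{cf.} \cite[Chapter 8]{MS17}). What we add is the version of this estimate for a general partition, and its proof by means of a reflection.

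Section \ref{prelim} fixes conventions and states the theorems of Connes. In Section \ref{atoms} we find the atoms of $y^*y$ and $yy^*$. Section \ref{liberation} introduces the derivations and proves the main estimate, and Theorems A and B are deduced in Section \ref{main}.

\section{Preliminaries}\label{prelim}

We fix a von Neumann algebra $M$ and a faithful normal state $\vphi$. We regard $M$ as a subspace of $L^2(M,\vphi)$, with $\ip{x}{x'}=\vphi(x^*x')$ and norm $\|\cdot\|_\vphi$. The operator norm is $\|\cdot\|$.

\subsection{Eigenoperators}

A non-zero $y\in M$ is an \emph{eigenoperator with eigenvalue $\gamma>0$} if $\sigma_t^\vphi(y)=\gamma^{it}y$ for all $t\in\R$. Then $y^*$ has eigenvalue $\gamma^{-1}$, both $y^*y$ and $yy^*$ lie in the centralizer $M^\vphi$, and the KMS condition \cite[Chapter VIII]{Tak03} gives
\begin{equation}\label{KMS}
\vphi(yx)=\gamma\,\vphi(xy),\qquad \vphi(xy^*)=\gamma\,\vphi(y^*x)\qquad (x\in M).
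\end{equation}
Right multiplication by $c\in M^\vphi$ extends to an operator on $L^2(M,\vphi)$ of norm at most $\|c\|$. It commutes with the left action of $M$, and its adjoint is right multiplication by $c^*$. Right multiplication by $y$ is bounded too, since $\|xy\|_\vphi^2=\gamma^{-1}\vphi(x^*xyy^*)\leq\gamma^{-1}\|y\|^2\|x\|_\vphi^2$.

\subsection{Conjugate variables and free Fisher information}\label{fisher}

Let $G=G^*$ generate $M$, and let $\C\langle G\rangle$ be the free unital $*$-algebra whose letters are the elements of $G$. All our linear maps are defined on formal polynomials. A polynomial is evaluated in $M$ whenever it is used as a vector or an operator, in particular inside a state or a norm. Hence algebraic freeness plays no role.

Derivations take values in the algebraic tensor square, with bimodule structure $x(u\otimes w)x'=xu\otimes wx'$. For $g\in G$, the \emph{free difference quotient} $\delta_g$ is the derivation sending $g$ to $1\otimes1$ and every other letter to $0$. Its \emph{conjugate variable}, if there is one, is the vector $\xi_g\in L^2(M,\vphi)$ with
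\[
\ip{\xi_g}{p}=(\vphi\otimes\vphi)(\delta_gp)\qquad (p\in\C\langle G\rangle).
\]
A finite set $G$ has \emph{finite free Fisher information} if $\xi_g$ exists for every $g\in G$. In that case $0\notin G$, because $\ip{\xi_g}{g}=1$.

From Section \ref{atoms} through Theorem \ref{sequences} we assume only the following.
\begin{itemize}
\item[(H)] The generating set $G=G^*$ contains an eigenoperator $y\neq y^*$, with eigenvalue $\gamma\leq1$, such that $\xi_y$ and $\xi_{y^*}$ exist.
\end{itemize}

\begin{rem}\label{reduction}
Under the hypotheses of Theorem A we can always arrange (H). If some element of $G$ is not self-adjoint, take it or its adjoint as $y$. Otherwise every eigenvalue is $1$, and we replace two generators $x_1,x_2$ by $y=x_1+ix_2$ and $y^*$. Then $\delta_y=\frac12(\delta_{x_1}-i\delta_{x_2})$ and $\delta_{y^*}=\frac12(\delta_{x_1}+i\delta_{x_2})$, so both have conjugate variables.
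\end{rem}

\subsection{Connes's invariant $S(M)$ and full factors}

A factor has type $\III_\lambda$, $0<\lambda<1$, when its invariant $S(M)$ is $\{0\}\cup\lambda^\Z$, and type $\III_1$ when $S(M)=[0,\infty)$.

\begin{thm}[{\cite[Theorem 3.2.1, Corollary 3.2.7]{Con73}}]\label{type}
If $M$ and $M^\vphi$ are factors, then $S(M)$ is the spectrum of the modular operator $\Delta_\vphi$, and $S(M)\cap\R_+^\times$ is a closed subgroup of $\R_+^\times$.
\end{thm}

An algebra with separable predual is \emph{full} if its inner automorphisms form a closed subgroup of $\operatorname{Aut}(M)$. A bounded sequence $(z_n)$ in $M$ is \emph{centralizing} if $\sup_{\|x\|\leq1}|\psi([x,z_n])|\to0$ for each $\psi\in M_*$.

\begin{thm}[{\cite[Theorem 3.1]{Con74}}]\label{full}
A factor $M$ with separable predual is full if and only if, for each centralizing sequence $(z_n)$, there is a bounded sequence of scalars $(c_n)$ with $z_n-c_n\to0$ $*$-strongly.
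\end{thm}

A $\II_1$ factor with separable predual has \emph{property $\Gamma$} if it contains a sequence of trace-zero unitaries whose commutators with each fixed element tend to zero in the $2$-norm.

\section{The Atoms of $y^*y$ and $yy^*$}\label{atoms}

Put $a=y^*y$ and $b=yy^*$, and let $\mu_a,\mu_b$ be their spectral measures with respect to $\vphi$. The following fact was obtained by other means in \cite[Section 5.2]{Nel17}.

\begin{lem}\label{diffuse}
The measure $\mu_a$ has no atoms, and $\mu_b=(1-\gamma)\delta_0+\gamma\mu_a$.
\end{lem}
\begin{proof}
By (\ref{KMS}), $\vphi(b^n)=\gamma\vphi(a^n)$ for $n\geq1$, which gives the formula for $\mu_b$. In particular $\mu_b\geq\gamma\mu_a$, so it is enough to show that $\mu_a(\{t\})\mu_b(\{t\})=0$ for all $t\geq0$.

Apply the definition of $\xi_y$ to $\delta_y(ya^n)=\sum_{k=0}^nb^k\otimes a^{n-k}$, multiply by $w^{-n-1}$, and sum over $n$. This yields
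\begin{equation}\label{cauchy}
\ip{\xi_y}{y(w-a)^{-1}}=w\,\vphi\big((w-a)^{-1}\big)\,\vphi\big((w-b)^{-1}\big)
\end{equation}
for large $|w|$, and hence for all $w\in\C\setminus[0,\infty)$ by analyticity. For $t>0$, take $w=t+is$, multiply (\ref{cauchy}) by $(is)^2$, and let $s\downarrow0$. The left side is $O(s)$ and the right side tends to $t\mu_a(\{t\})\mu_b(\{t\})$. For $t=0$, take $w=-s$ and multiply by $-s$. The left side is $O(\sqrt s)$, because $\|y(s+a)^{-1}\|\leq 1/(2\sqrt s)$, and the right side tends to $\mu_a(\{0\})\mu_b(\{0\})$.
\end{proof}

Bisect $(0,\|y\|^2]$ repeatedly, so that at stage $m$ it is divided into $2^m$ half-open intervals $I$ with $\mu_a(I)=2^{-m}$. Let $q=1_{\{0\}}(b)$. Letting $I$ run over the intervals of stage $m$, we get two partitions of unity in $M^\vphi$,
\[
\E_1^m=\{1_I(a)\}_I,\qquad \E_2^m=\{1_I(b)\}_I\cup\{q\},
\]
where $q$ is omitted if $\gamma=1$. They become finer as $m$ grows. We have $\vphi(q)=1-\gamma$ and $y^*q=0=qy$, and every other projection $e$ in these partitions has $0<\vphi(e)\leq2^{-m}$. Write $\E_i=\bigcup_m\E_i^m$.

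\section{Liberation Derivations}\label{liberation}

\subsection{The derivations $D_1$ and $D_2$}

Adjoin the projections above to $G$ as new self-adjoint letters, and let $\Q$ be the free unital $*$-algebra on the alphabet $G\sqcup\E_1\sqcup\E_2$. The conventions of Subsection \ref{fisher} apply to $\Q$. Let $\chi_1$ be the indicator function of the set of letters $\{y^*\}\sqcup\E_2$, and let $\chi_2=1-\chi_1$. Define derivations $D_1,D_2$ on $\Q$ by
\begin{equation}\label{defD}
D_ig=\chi_i(g)\,g\otimes1-\chi_i(g^*)\,1\otimes g\qquad\text{for each letter }g.
\end{equation}
Then $D_i$ vanishes on $\E_i$, and
\begin{equation}\label{sumD}
D_1x+D_2x=x\otimes1-1\otimes x\qquad(x\in\Q).
\end{equation}
From $D_1y=-1\otimes y$ and $D_1y^*=y^*\otimes1$ we get $D_1a=0$ and $D_1b=b\otimes1-1\otimes b$.

\begin{lem}\label{gradient}
For $i=1,2$ there is a vector $j_i\in L^2(M,\vphi)$ such that
\begin{equation}\label{conj}
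\ip{j_i}{x}=(\vphi\otimes\vphi)(D_ix)\qquad(x\in\Q).
\end{equation}
Moreover, $\big\|\sum_{e\in\E_i^m}ej_ie\big\|_\vphi\to0$ as $m\to\infty$.
\end{lem}
\begin{proof}
Multiplication by $y$ on the right and by $y^*$ on the left are bounded on $L^2(M,\vphi)$, so we may define $j_1$ by
\begin{equation}\label{defj}
\ip{j_1}{x}=\gamma\ip{\xi_{y^*}}{y^*x}-\gamma\ip{\xi_y}{xy}\qquad(x\in M).
\end{equation}
For a word $p$ in $G$, (\ref{KMS}) gives
\begin{align*}
\ip{j_1}{p}&=\gamma\Big(\vphi(p)+\sum_{p=uy^*w}\vphi(y^*u)\vphi(w)\Big)-\gamma\Big(\vphi(p)+\sum_{p=uyw}\vphi(u)\vphi(wy)\Big)\\
&=\sum_{p=uy^*w}\vphi(uy^*)\vphi(w)-\sum_{p=uyw}\vphi(u)\vphi(yw)=(\vphi\otimes\vphi)(D_1p).
\end{align*}
Given a general word, approximate each letter from $\E_1$ (resp. $\E_2$) strongly by a bounded sequence of polynomials in $a$ (resp. $b$). The derivation $D_1$ vanishes on $\E_1$ and on $\C[a]$, and it is $x\mapsto x\otimes1-1\otimes x$ on $\E_2$ and on $\C[b]$. So the Leibniz rule shows that both sides of (\ref{conj}) pass to the limit. By (\ref{sumD}) we can take $j_2=-j_1$.

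The maps $\Pi_m\colon\zeta\mapsto\sum_{e\in\E_i^m}e\zeta e$ are decreasing orthogonal projections on $L^2(M,\vphi)$, so $\Pi_mj_i$ converges in norm. Fix $p\in\C\langle G\rangle$ and write $D_ip=\sum_ku_k\otimes w_k$. For $e\in\E_i$ we have $D_ie=0$, and therefore
\[
|\ip{ej_ie}{p}|=|\ip{j_i}{epe}|=\Big|\sum_k\vphi(eu_ke)\vphi(ew_ke)\Big|\leq\vphi(e)^2\sum_k\|u_k\|\|w_k\|.
\]
For $e=q$ the left side is zero by (\ref{defj}). Summing over the remaining $e\in\E_i^m$ gives $\ip{\Pi_mj_i}{p}=O(2^{-m})$. Polynomials are dense, so $\Pi_mj_i\to0$.
\end{proof}

Define linear maps $T_i,V_i\colon\Q\to L^2(M,\vphi)$ by
\[
T_ix=(\mathrm{id}\otimes\vphi)(D_ix),\qquad V_ix=T_ix+xj_i.
\]
By (\ref{sumD}) we have $T_1x+T_2x=x-\vphi(x)$. For the rest of this section we fix $i$ and drop it from $D,T,V,j,\chi$.

\begin{lem}\label{identities}
For $x,x'\in\Q$, a letter $g$, and $e\in\E_i\cup\{1\}$:
\begin{enumerate}
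\item[(i)] $\ip{x}{Tx'}=\ip{Vx}{x'}$;
\item[(ii)] $V(gx)-gVx=\chi(g)\vphi(x)g-\chi(g^*)\vphi(gx)1$;
\item[(iii)] $T(ex)=eTx$, $Ve=ej$, and $\ip{e}{Vx}=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $(u\otimes w)^\dagger=w^*\otimes u^*$. The identity $D(x^*)=-(Dx)^\dagger$ holds for letters, hence on $\Q$. So (\ref{conj}) gives
\[
\ip{xj}{x'}=\ip{j}{x^*x'}=(\vphi\otimes\vphi)\big(x^*Dx'-(Dx)^\dagger x'\big)=\ip{x}{Tx'}-\ip{Tx}{x'},
\]
which is (i). Part (ii) is the Leibniz rule together with (\ref{defD}). Part (iii) follows from $De=0$ and (i).
\end{proof}

\subsection{The main estimate}

\begin{prop}\label{key}
Let $\E$ be either $\{1\}$ or one of the partitions $\E_i^m$, and set
\[
V_\E x=\sum_{e\in\E}V(xe)e,\qquad \alpha=\max_{e\in\E}\vphi(e),\qquad \kappa=\Big\|\sum_{e\in\E}eje\Big\|_\vphi.
\]
Then $\|V_\E x\|_\vphi\leq\alpha\|x\|_\vphi+\sqrt{\kappa(\kappa+1)}\,\|x\|$ for all $x\in\Q$.
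\end{prop}
\begin{proof}
Put
\[
d=\frac12\sum_{e\in\E}\vphi(e)e,\qquad Wx=V_\E x-xd,\qquad Px=\sum_{e\in\E}\ip{e}{x}e.
\]
Let $U$ be the reflection of $L^2(M,\vphi)$ that equals $-1$ on $\operatorname{span}\E$ and $1$ on its orthogonal complement:
\[
U\zeta=\zeta-2\sum_{e\in\E}\vphi(e)^{-1}\ip{e}{\zeta}e.
\]
By Lemma \ref{identities}(iii), $V_\E x$ is orthogonal to $\E$. Hence $\ip{e}{Wx}=-\frac12\vphi(e)\ip{e}{x}$ for $e\in\E$, and so
\begin{equation}\label{reflect}
UWx=Wx+Px.
\end{equation}
On the other hand, Lemma \ref{identities}(ii) gives, for every letter $g$,
\begin{equation}\label{commute}
W(gx)+\chi(g^*)P(gx)=g\big(Wx+\chi(g)Px\big).
\end{equation}
As $\chi$ takes only the values $0$ and $1$, these two identities say that
\[
W(gx)=\pi(g)Wx,\qquad\text{where }\pi(g):=U^{\chi(g^*)}gU^{\chi(g)}.
\]
Since $\pi(g^*)=\pi(g)^*$, the map $\pi$ extends to a unital $*$-representation of the free algebra $\Q$ by bounded operators, and $Wx=\pi(x)W1$ for all $x\in\Q$.

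Fix $x$ and let $h=x^*x$. By (\ref{commute}) and induction on the length of words, there is a constant $c$ with $\|W(hx')-hWx'\|_\vphi\leq c\|x'\|_\vphi$ for all $x'\in\Q$. Telescoping, we obtain
\[
\|\pi(h)^nW1\|_\vphi=\|W(h^n)\|_\vphi\leq\|h\|^n\|W1\|_\vphi+cn\|h\|^{n-1}.
\]
So the spectral measure of the positive operator $\pi(h)$ at the vector $W1$ is supported in $[0,\|h\|]$. Since $W1=\sum_eeje-d$, it follows that
\[
\|Wh\|_\vphi\leq\|h\|\,\|W1\|_\vphi\leq(\kappa+1)\|x\|^2.
\]
Also $\ip{d}{Wh}=-\|xd\|_\vphi^2$, because $V_\E h$ is orthogonal to $d$. Therefore
\[
\|Wx\|_\vphi^2=\ip{W1}{Wh}=\Big\langle\sum_{e\in\E}eje,Wh\Big\rangle+\|xd\|_\vphi^2\leq\kappa(\kappa+1)\|x\|^2+\|xd\|_\vphi^2.
\]
To finish, use $\|V_\E x\|_\vphi\leq\|Wx\|_\vphi+\|xd\|_\vphi$ and $2\|xd\|_\vphi\leq\alpha\|x\|_\vphi$.
\end{proof}

\begin{cor}\label{almost}
Let $\E=\E_i^m$, with $\alpha$ and $\kappa$ as above, and let $K=2+2\|j\|_\vphi$. If $p\in\Q$ and $\|p\|\leq1$, then
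\[
|\ip{Tp}{p}|\leq\alpha\|p\|_\vphi^2+\sqrt{\kappa(\kappa+1)}+2K\sum_{e\in\E}\|[p,e]\|_\vphi.
\]
\end{cor}
\begin{proof}
Proposition \ref{key} for the partition $\{1\}$ shows that $\|Vx\|_\vphi$ and $\|Tx\|_\vphi=\|Vx-xj\|_\vphi$ are at most $K\|x\|$ for all $x\in\Q$. By Lemma \ref{identities}(i) and the identity $T(pe)=eTp+T[p,e]$,
\[
\ip{Tp}{p}-\ip{p}{V_\E p}=\sum_{e\in\E}\ip{Tp-T(pe)}{pe}=\sum_{e\in\E}\Big(\ip{Tp}{(1-e)[p,e]}-\ip{[p,e]}{V(pe)}\Big).
\]
Each summand has modulus at most $2K\|[p,e]\|_\vphi$. Now bound $\ip{p}{V_\E p}$ by Proposition \ref{key} for $\E$.
\end{proof}

\section{Main Results}\label{main}

Both theorems follow from one statement about bounded sequences.

\begin{thm}\label{sequences}
Assume \textup{(H)}. If $(z_n)$ is a bounded sequence in $M$ with $\|[z_n,e]\|_\vphi\to0$ for every spectral projection $e$ of $y^*y$ or of $yy^*$, then $\|z_n-\vphi(z_n)\|_\vphi\to0$.
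\end{thm}
\begin{proof}
We may assume that $\vphi(z_n)=0$ and $\|z_n\|\leq1$. Kaplansky's density theorem provides $p_n\in\C\langle G\rangle$ with $\|p_n\|\leq1$ and $\|p_n-z_n\|_\vphi\to0$. Then $\vphi(p_n)\to0$. Also $\|[p_n,e]\|_\vphi\to0$ for $e\in\E_1\cup\E_2$, since $e$ acts boundedly on both sides of $L^2(M,\vphi)$. Let $L=\limsup_n\|p_n\|_\vphi^2$. We have
\[
\|p_n\|_\vphi^2-|\vphi(p_n)|^2=\ip{T_1p_n}{p_n}+\ip{T_2p_n}{p_n}.
\]
Apply Corollary \ref{almost} to the two terms, with the partitions $\E_1^m$ and $\E_2^m$, and let $n\to\infty$. This gives
\[
L\leq\big(2^{-m}+\max\{1-\gamma,2^{-m}\}\big)L+\sum_{i=1}^2\sqrt{\kappa_{i,m}(\kappa_{i,m}+1)},
\]
where $\kappa_{i,m}=\|\sum_{e\in\E_i^m}ej_ie\|_\vphi$. By Lemma \ref{gradient}, letting $m\to\infty$ leaves $L\leq(1-\gamma)L$. Hence $L=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Remark \ref{reduction} we may use Theorem \ref{sequences}. Applied to constant sequences, it gives $(M^\vphi)'\cap M=\C$, so $M$ and $M^\vphi$ are factors. The factor $M^\vphi$ carries the trace $\vphi$ and is infinite dimensional by Lemma \ref{diffuse}, so it has type $\II_1$. If $H=\{1\}$, then $M=M^\vphi$.

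Suppose $H\neq\{1\}$. The non-zero monomials in $G$ span a dense subspace of $L^2(M,\vphi)$, and they are eigenvectors of $\Delta_\vphi$ with eigenvalues in $H$. So the spectrum of $\Delta_\vphi$ lies in $\{0\}\cup H$. It contains the eigenvalues of $G$, and by Theorem \ref{type} its non-zero part is a closed group. Thus it contains $H$, and then also $0$. Hence $S(M)=\{0\}\cup H$, which gives the stated type.
\end{proof}

\begin{proof}[Proof of Theorem B]
The predual of $M$ is separable, as $L^2(M,\vphi)$ is separable. A sequence of unitaries witnessing property $\Gamma$ for $M^\vphi$ would contradict Theorem \ref{sequences}.

Let $(z_n)$ be a centralizing sequence in $M$, and let $e\in M^\vphi$ be a projection. With $w_n=[z_n,e]^*$ and $\psi=\vphi(\,\cdot\,e)$ we have
\[
\|[z_n,e]\|_\vphi^2=\vphi(w_nz_ne)-\vphi(w_nez_n)=\psi([w_n,z_n])-\vphi([w_ne,z_n])\longrightarrow0.
\]
The sequence $(z_n^*)$ is also centralizing. By Theorem \ref{sequences}, both $z_n-\vphi(z_n)$ and its adjoint tend to zero in $\|\cdot\|_\vphi$. For a bounded sequence this is $*$-strong convergence, so $M$ is full by Theorem \ref{full}.
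\end{proof}

Finiteness of $G$ was used only for separability, and the modular behavior of the generators other than $y$ and $y^*$ only for the type classification. Taking $G=\{y,y^*\}\sqcup B$ in (H), we therefore also obtain the following version of the relative results in \cite[Section 7]{Nel17}, with no invariance assumption on $B$.

\begin{cor}
Let $M$ have separable predual and be generated by a unital $*$-subalgebra $B$ and an eigenoperator $y\neq y^*$ of $\sigma^\vphi$. Suppose the free difference quotients with respect to $y$ and $y^*$ that vanish on $B$ have conjugate variables. Then $M$ is a full factor, $(M^\vphi)'\cap M=\C$, and $M^\vphi$ is a $\II_1$ factor without property $\Gamma$.
\end{cor}

\end{document}
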